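\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Recovering a real tree from subtree lengths]
{Recovering a measured real tree from the lengths of subtrees spanned by a random sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

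\begin{abstract}
Sample points independently from a probability measure on a real tree, and let $W_k$ be the length of the subtree spanned by the first $k$ of them. We prove that the joint distribution of $(W_2,W_3,\ldots)$ determines every bounded measured real tree up to a measure-preserving isometry. Nothing is assumed about the branching structure or the measure. The case of a finite tree with the uniform measure on its leaves is a question of Evans and Lanoue, recently answered by Lin. As a consequence, Gromov-weak convergence of uniformly bounded trees is equivalent to convergence in distribution of their subtree lengths.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
How much can be learned about a tree by sampling points from it and recording only the length of the subtree that they span? Evans and Lanoue \cite{EL} considered a finite edge-weighted tree with no vertices of degree two whose $n$ leaves are listed in uniform random order. With $W_k$ the length spanned by the first $k$ leaves, they asked whether the distribution of $(W_2,\ldots,W_n)$ determines the tree. They proved that it does within several classes, among them ultrametric trees, trees with weights in general position, caterpillars and regular combinatorial trees.

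Lin \cite{Lin} has recently answered the question for all finite trees, and has shown that the three-dimensional marginals suffice. A version of that paper with a different title contains examples showing that neither the one-dimensional marginals nor a fixed number of initial coordinates suffice, and that the distribution of a \emph{random} tree is not determined.

The question makes sense for any real tree with a probability measure (see \cite{Evans} for background). In this setting Greven, Pfaffelhuber and Winter \cite[Theorem~4]{GPW13} proved that subtree lengths distinguish ultrametric measure spaces. Neither result covers, for example, the Brownian continuum random tree or a self-similar dendrite. One cannot simply pass to the limit from finite trees, because two trees with the same subtree lengths need not have finite approximations with that property. A real tree may also have no edges, and no first branch point from which to start a recursion.

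\subsection{Overview of the main results}
A \emph{measured real tree} is a complete separable real tree $T$ with a Borel probability measure $\mu$, such that $T$ is the closure of the subtree spanned by the support of $\mu$. We write $T\cong T'$ if there is a measure-preserving isometry from $T$ onto $T'$. Let $W(A)$ be the length of the subtree spanned by a finite set $A$. For $Y_1,Y_2,\ldots$ independent with distribution $\mu$, put
\[
W_k:=W(\{Y_1,\ldots,Y_k\}),\qquad \cW_T:=(W_2,W_3,\ldots).
\]

\begin{theorem}\label{thm:main}
Let $T$ and $T'$ be measured real trees, with $T$ bounded. If $\cW_T$ and $\cW_{T'}$ have the same distribution, then $T\cong T'$.
\end{theorem}

In particular, every compact measured real tree is determined. For the uniform measure on $n$ leaves, the pattern of repetitions in $Y_1,Y_2,\ldots$ is independent of the order in which the leaves first appear. Sampling without replacement therefore determines the distribution of $\cW_T$, and Theorem~\ref{thm:main} contains the affirmative answer to the question in \cite{EL}.

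Recall that Gromov-weak convergence means convergence in distribution of the distances among $Y_1,\ldots,Y_k$ for every $k$.

\begin{cor}
Let $T,T_1,T_2,\ldots$ be measured real trees with uniformly bounded diameters. Then $T_n\to T$ Gromov-weakly if and only if the finite-dimensional distributions of $\cW_{T_n}$ converge to those of $\cW_T$.
\end{cor}

\begin{proof}
The variable $W_k$ is half the length of a shortest tour through $Y_1,\ldots,Y_k$, so it is a continuous function of their distances. This gives one direction. For the other, note that $W_{k+1}-W_k$ is the distance from $Y_{k+1}$ to the span of the earlier points, and that in $T$ its mean tends to zero. Given $\epsilon>0$, there is thus a $k$ such that, for large $n$, all but $\epsilon$ of the mass of $T_n$ is within $\epsilon$ of the span of some $k$ points. That mass is covered by a bounded number of balls of radius $2\epsilon$, so $(T_n)$ is precompact \cite[Proposition~7.1]{GPW09}. Any limit satisfies the four-point condition and hence spans a measured real tree, which is $T$ by Theorem~\ref{thm:main}.
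\end{proof}

\begin{rem}
Our proof uses the whole joint distribution, so it does not recover Lin's statement about three-dimensional marginals of finite trees. It also uses boundedness, which is not needed in the ultrametric theorem of \cite{GPW13}.
\end{rem}

The main difficulty is to find a root. In Section~\ref{sec:obs} we show that $\cW_T$ records what happens when pieces are cut off $T$ one after another. Section~\ref{sec:rooted} gives two complete invariants of rooted trees. In the remaining sections we recover such invariants at the centroid. There are three cases, according to how the heaviest branches at the centroid begin.

Two ideas that we use also underlie \cite{Lin}: obtaining the distance between two spanned subtrees by inclusion--exclusion, and working at the most balanced cuts. No result of \cite{Lin} is assumed. The factorization in Section~\ref{sec:rooted} is a continuous analogue of the irreducibility arguments for polynomials of finite rooted trees in \cite{CG,Liu,Bur}.

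\section{Dissections and observables}\label{sec:obs}

\subsection{Conventions}
The diameter of $T$ is the essential supremum of $W_2$, so we may fix $H<\infty$ and consider only trees of diameter at most $H$. From now on a tree may have any mass $|T|:=\mu(T)\le1$. A rooted tree is the closure of the span of its root and the support of its measure. Superfluous massless parts are discarded without comment.

A \emph{branch} at a point is a component of the complement of that point, with the point added as a massless root. A rooted tree is \emph{planted} if it consists of one branch at its root. We write $S\vee S^*$ for two rooted trees joined at their roots. For $x\in S$, let $S_x$ be the subtree above and including $x$, rooted at $x$, and let $S^x$ be the rest, with the original root.

The \emph{stem} of a planted tree $B$ is the longest arc from the root to a point $x$ with $|B_x|=|B|$, and this $B_x$ is the \emph{crown}. A planted tree is \emph{tapering} if its stem has length zero. A crown is either tapering or not planted.

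Let $B$ be planted. The closure of $\{x:|B_x|>|B|/2\}$ is an arc $\{x(s):0\le s\le z\}$, parametrized by distance from the root, which we call the \emph{spine}. Put $\eta(s):=|B|-|B_{x(s)}|$. The \emph{profile} $\rho$ is the image of Lebesgue measure under $\eta$. It determines $z$ and the projection of $\mu$ onto the spine. For $\rho$-almost every $\eta$, the \emph{stump} $B(\eta):=B^{x(s)}$ with $\eta(s)=\eta$ is well defined. The \emph{portion} of $B$ along an interval $I\subseteq[0,z]$ is the set of points that project into $I$. Collapsing the spine in this portion gives a rooted tree $B[I]$.

We write $dx$ for length measure. Almost every point is neither an atom nor a branch point, and so has two sides. For an unrooted tree, $\int_{\vec T}dx$ integrates over points together with a choice of side $T_x$. The other side is $T^x$, and both are rooted at $x$. For finite nonempty $A$,
\begin{equation}\label{eq:inc}
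W(A\cup B)-W(A)=\int_{\vec T}\ind\{A\subseteq T^x,\ B\cap T_x\ne\emptyset\}\,dx .
\end{equation}
In particular $\int_{\vec T}|T_x||T^x|\,dx\le H|T|^2$. Similarly $\int_S|S_x|\,dx\le H|S|$.

\subsection{Dissections}
An \emph{$n$-dissection} is a set of $n$ points, the \emph{cuts}, with a numbering of the $n+1$ resulting pieces such that pieces $k,\ldots,n+1$ form a subtree for every $k$. Equivalently, we cut off a side $n$ times in succession. Sets of cuts carry the measure $dx^n/n!$ and numberings are counted. Let $a_k$ be the mass of piece $k$.

Write $\Psi_n(T)$ for the resulting measure of $(a_1,\ldots,a_{n+1})$ on $(0,\infty)^{n+1}$. For rooted $S$, write $\Xi_{n,l}(S)$ for the measure of $(a_k)_{k\ne l}$ on $(0,\infty)^n$, over dissections with the root in piece $l$. That piece may have mass zero. The integral of $\prod_{k\ne l}a_k$ against $\Xi_{n,l}(S)$ is finite because $\int_S|S_x|\,dx<\infty$. A dissection is \emph{rooted} if the root is in the last piece, which we then call the \emph{remainder}. Put $\gamma_n:=\Xi_{n,n+1}$.

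A numbering of the pieces of $S\vee S^*$ is allowed exactly when both induced numberings are allowed and at least one of them is rooted. This gives the following.

\begin{lemma}\label{lem:graft}
Let $R\circ S$ be obtained by attaching $S$ at a fixed point of a rooted tree $R$, where the arc to that point may be massless. Then $\Xi_{n,l}(R\circ S)-\Xi_{n,l}(S)$ is a linear function of the $\Xi_{k,j}(S)$, $k<n$, and the function depends only on $R$, the point and $|S|$. The same holds with $\gamma$ in place of $\Xi$.
\end{lemma}

\begin{proof}
Dissections with all cuts in $S$ contribute $\Xi_{n,l}(S)$. For the others, fix the cuts in $R$ and apply the criterion above at the point of attachment.
\end{proof}

Let $\cA$ be the space of sequences $X=(X_n)_{n\ge0}$, where the term $X_n$ of \emph{degree} $n$ is a signed Radon measure on $(0,\infty)^n$. Multiply by summing product measures over all interleavings of the coordinates. This makes $\cA$ a commutative algebra, whose units are the elements with $X_0\ne0$. Write $\omega$ for the sum of the coordinates, and $\cA_\epsilon$ for the quotient algebra obtained by restricting to $\{\omega<\epsilon\}$.

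A \emph{word} is a finite sequence $w$ of functions in $C_c(0,\infty)$. Its \emph{weight} is the sum of the maxima of their supports. Let $X^w$ be the integral of their tensor product against $X$. Then $X\mapsto\sum_wX^ww$ embeds $\cA$ in the shuffle algebra of formal series in words. Over a field of characteristic zero that algebra is an integral domain \cite[Chapter~6]{Reu}, and hence so is $\cA$.

For a function $F$ of trees, let $\hat F(S)\in\cA$ be the measure of $(a_1,\ldots,a_n)$ over rooted dissections, weighted by the value of $F$ at the remainder. Put
\[
G(S):=\hat1(S)=(\gamma_n(S))_{n\ge0},\qquad \bar F(S):=\hat F(S)/G(S).
\]
An identity of the form $F(S\vee S^*)=\sum_pX_p(S)Y_p(S^*)$ remains true with hats, or with bars, on all the functions. In particular $G(S\vee S^*)=G(S)G(S^*)$.

\subsection{Generating functions}
For points $y_1,\ldots,y_k$ of a rooted tree $S$, let $W$ be the length of their span and $h$ its distance from the root. Define $U(S)$, $Q(S)$ and $E(S)$ to be
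\[
\sum_{k\ge1}\frac{\theta^k}{k!}\int f\,d\mu^k\quad\text{with}\quad f=e^{-tW},\quad e^{-t(W+h)},\quad he^{-t(W+h)},
\]
respectively. These are entire in $(\theta,t)$, and $U$ does not depend on the root. Put
\[
P:=1+Q,\qquad \Theta:=Q-tE,\qquad q:=e^{-t}.
\]
Under $\vee$ the function $P$ is multiplicative. The functions $E$ and $U-Q$ are additive, because $h=0$ unless the points lie in one branch. Adding a stem of length $\ell$ replaces $Q$ by $q^\ell Q$ and $E$ by $q^\ell(E+\ell Q)$. Since $he^{-th}=\int_0^h(1-ts)e^{-ts}ds$,
\begin{equation}\label{eq:E}
E(S)=\int_S\Theta(S_x)\,dx .
\end{equation}
For $t>0$ we have $P(S)=\bE[e^{\theta M}]$, where $M$ is the mass that stays connected to the root after Poisson cutting at rate $t\,dx$, as in \cite{AP}.

\subsection{Observables}
The \emph{observables} form the smallest vector space of functions of unrooted trees that contains
\begin{equation}\label{eq:basic}
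F(T)=\int f(W_2,\ldots,W_k)\,d\mu^k\qquad(k\ge1,\ f\text{ bounded Borel})
\end{equation}
and is closed under pointwise limits subject to a common bound $|F(T)|\le C|T|$. If $\cW_T$ and $\cW_{T'}$ have the same distribution, then every observable agrees on $T$ and $T'$. The function $U$ is observable. Increasing $k$ in \eqref{eq:basic} multiplies $F$ by $|T|$, so observables may be multiplied by bounded Borel functions of $|T|$.

For a function $\phi$ of rooted trees, or just of their mass, put
\[
\cC_\phi F(T):=\int_{\vec T}\phi(T_x)F(T^x)\,dx .
\]
Let $\cK_T$ be the image of $dx\,dx'$ under the masses $(a_1,a_2,a_3)$ of the piece behind $x$, the piece between $x$ and $x'$, and the piece behind $x'$. Here $a_2=0$ is allowed.

For $\alpha\in\bR^{n+1}$ put $\varphi_k(a):=ae^{\alpha_ka}$. Expand the commutator $[X_1,[\cdots,[X_n,X_{n+1}]]]$ as $\sum_\pi\pm X_{\pi(1)}\cdots X_{\pi(n+1)}$, and define
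\[
\psi_\alpha(T):=\int\prod_k\varphi_k(a_k)\,d\Psi_n(T),\qquad
\phi_\alpha(S):=\sum_\pi\pm\int\prod_k\varphi_{\pi(k)}(a_k)\,d\gamma_n(S),
\]
with $a_{n+1}=|S|-\omega$ in the second formula. The only term with $\pi(n+1)=n+1$ is the identity permutation.

\begin{lemma}\label{lem:obs}
If $F$ is observable and $g$ is bounded and Borel, then the following are observable:
\begin{itemize}
\item[(a)] $\int_{\vec T}g(|T_x|,|T^x|)\,|T_x|\,F(T^x)\,dx$;
\item[(b)] $\int_{\vec T}g(|T_x|,|T^x|)\,|T^x|\,\Theta(T_x)\,dx$;
\item[(c)] $\int g(a_1,a_2,a_3)\,a_1a_3\,d\cK_T$;
\item[(d)] $\psi_\alpha$ and $\cC_{\phi_\alpha}F$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a)--(c), polynomial test functions extend to bounded Borel ones by the monotone class theorem and dominated convergence.

(a) It is enough to take $F$ as in \eqref{eq:basic}. For $N\ge k$, \eqref{eq:inc} gives
\[
\int f(W_2,\ldots,W_k)(W_{N+1}-W_N)\,d\mu^{N+1}=\int_{\vec T}|T^x|^{N-k}|T_x|F(T^x)\,dx .
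\]

(b) Take samples $A$ and $B$ of sizes $N,k\ge1$. By \eqref{eq:inc} and inclusion--exclusion,
\[
D:=\sum_{\emptyset\ne C\subseteq B}(-1)^{\#C+1}\bigl(W(A\cup C)-W(A)\bigr)
\]
is the length of the arc $\{x:A\subseteq T^x,\ B\subseteq T_x\}$. Each term of $De^{-t(W(A\cup B)-W(A))}$ involves three nested samples, so its integral is observable. If $D>0$, then $W(A\cup B)-W(A)=W(B)+D$. Write $De^{-tD}=\int_0^D(1-th)e^{-th}dh$, integrate, and sum over $k$ with coefficients $\theta^k/k!$. The result is $\int_{\vec T}|T^x|^N\Theta(T_x)\,dx$.

(c) On $\{a_2>0\}$ we have $\Psi_2(a_1,a_2,a_3)=\cK(a_1,a_2,a_3)+\cK(a_1,a_3,a_2)$, and $\cK$ is symmetric in its outer arguments. Hence
\[
2\cK(a_1,a_2,a_3)=\Psi_2(a_1,a_2,a_3)+\Psi_2(a_3,a_2,a_1)-\Psi_2(a_2,a_1,a_3).
\]
As $\int a_1a_3\,d\cK_T\le H^2|T|^2$, two applications of (a) deal with $\{a_2>0\}$. Moreover, $\int(W_{N+1}-W_N)^2d\mu^{N+1}=2\int a_1^Na_3\,d\cK_T$. Subtracting the part on $\{a_2>0\}$ deals with $\{a_2=0\}$, where $a_3=|T|-a_1$.

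(d) For $\psi_\alpha$, iterate (a). In $\cC_\phi\cC_\chi$, the two sides of $T$ that are cut off are either disjoint or nested, and the disjoint pairs contribute symmetrically. So
\[
[\cC_\phi,\cC_\chi]=\cC_{\phi\triangleright\chi-\chi\triangleright\phi},\qquad
(\phi\triangleright\chi)(S):=\int_S\phi(S_x)\chi(S^x)\,dx .
\]
(Compare the elimination operators of \cite{CK}.) The operators $\chi\mapsto\phi\triangleright\chi$ satisfy the same relation. By induction, $\cC_{\phi_\alpha}=[\cC_{\varphi_1},[\cdots,[\cC_{\varphi_n},\cC_{\varphi_{n+1}}]]]$, and (a) applies.
\end{proof}

\section{Two invariants of rooted trees}\label{sec:rooted}

\begin{lemma}\label{lem:match}
Let $\sim$ be a relation between rooted trees of equal mass with the following properties.
\begin{itemize}
\item[(i)] If $S\sim S'$, then their branches at the root can be paired off into related pairs.
\item[(ii)] If $B\sim B'$ are planted, then they have the same profile, and $B[\{s\}]\sim B'[\{s\}]$ for every $s$.
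\end{itemize}
Then related trees are isomorphic as rooted trees.
\end{lemma}

\begin{proof}
Apply (i) and (ii) alternately. After $n$ rounds we have an isometry between subtrees $K_n$ and $K_n'$ that matches the projected measures, and all branches hanging off these subtrees have mass at most $2^{-n}$. The isometries extend one another. Every $x$ with $|S_x|>0$ is in some $K_n$. So the union is dense, the projections converge pointwise to the identity, and the limiting isometry preserves the measure.
\end{proof}

\begin{prop}\label{prop:G}
If $|S|=|S'|$ and $G(S)=G(S')$, then $S\cong S'$ as rooted trees.
\end{prop}

\begin{proof}
We check the conditions of Lemma~\ref{lem:match} for this relation.

(i) The measure $\gamma_1$ determines the largest mass $m$ of a branch. Write $S=B_0\vee B_1\vee\cdots\vee B_r$, where $B_1,\ldots,B_r$ are the branches of mass $m$. For small $\delta>0$ put
\[
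Z_i:=\int_{B_i}\ind\{|(B_i)_x|>m-\delta\}\,G(B_i^x)\,dx .
\]
Integrate the first $j$ coordinates of $G(S)$ over $(m-\delta,m]$ and sum with coefficients $\lambda^j/j!$. We obtain $G(B_0)\prod_i(G(B_i)+\lambda Z_i)$. Comparing roots over the fraction field of $\cA$ gives $G(B_1)Z_i'=G(B_i')Z_1$ for some $i$. On sequences with all coordinates above $\delta$, both $Z_1$ and $Z_i'$ reduce to their positive terms of degree zero. So $G(B_1)=G(B_i')$ on such sequences. One value of $i$ occurs for arbitrarily small $\delta$, and for it $G(B_1)=G(B_i')$. Cancel this factor and repeat. Every branch is eventually reached.

(ii) The measure $\gamma_1$ determines the profile. We show by induction on $n$ that $\gamma_n(B[I])=\gamma_n(B'[I])$ for all intervals $I$. Consider rooted $n$-dissections of $B$ or of $B^{x(s)}$. Those with no cut on the spine contribute $\gamma_n(B[0,z])$ or $\gamma_n(B[0,s))$, respectively. In the others, the cuts on the spine divide it into intervals $I$, and each $B[I]$ receives fewer than $n$ cuts. By induction these dissections contribute equally for $B$ and $B'$.

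Hence $\gamma_n(B)=\gamma_n(B')$ gives the claim for $[0,z]$. The equality of $\gamma_{n+1}$ on $\{a_1>|B|/2\}$ gives it for $[0,s)$ for almost every $s$, since $B[0,s)$ depends on $s$ only through $\eta(s)$. A given word involves only finitely many branches of $B[0,z]$, so $G(B[0,s))^w$ is a step function of $s$. One-sided limits give all initial intervals, and division gives the rest.
\end{proof}

The second invariant uses only dissections that remove very little mass, but combines them with $P$. Let $\cE$ be the ring of transforms $\theta\mapsto\langle u,e^{\theta\,\cdot}\rangle$ of compactly supported distributions $u$ on $\bR$. The \emph{support} of such a transform means that of $u$, and $v$ denotes its minimum. The theorem of supports \cite[Theorem~4.3.3]{Hor} gives $v(fg)=v(f)+v(g)$. Let $\bK$ be the completion of the fraction field of $\cE$ for the valuation $v$.

\begin{lemma}\label{lem:coeff}
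Write $P(S)=\sum_{k\ge0}p_kt^k=\exp\bigl(\theta|S|+\sum_{k\ge1}b_kt^k\bigr)$ as a formal series.
\begin{itemize}
\item[(a)] Each $p_k$ is in $\cE$ and is supported in $[0,|S|]$. If all branches at the root have mass at most $m$, then $v(p_k)\ge|S|-km$.
\item[(b)] On $[0,|S|)$, the distribution corresponding to $p_1$ is the image of length measure under $x\mapsto|S^x|$.
\item[(c)] We have $b_k(0)=0$, and $b_k(\theta)=o(\theta)$ as $\theta\to+\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\theta>0$ we have $P(S)=e^{\theta|S|}\bE[e^{-tL}]$, where $L$ is the length spanned by the root and a Poisson sample of intensity $\theta\mu$. Therefore
\[
p_k=\frac{(-1)^k}{k!}\int e^{\theta|S|}\prod_{i\in J}\bigl(1-e^{-\theta|S_{x_i}|}\bigr)\,dx_1\cdots dx_k,
\]
where $J$ indexes the points with none of the others above them. The integrand is the transform of an iterated difference. Its value on a test function $f$ is at most $\|f\|_{C^k}\prod_{i\in J}|S_{x_i}|$. This is integrable, because the remaining points lie on the arcs from the root to those in $J$. Parts (a) and (b) follow.

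If $\mu$ has finite support, then the rules for wedges and stems give
\[
\log P(S)=\theta|S|-t\int_S\bigl(1-1/P(S_x)\bigr)\,dx .
\]
Put $y=\theta|S_x|$. The variable $L$ for $S_x$ is at most $H$ times a Poisson variable of mean $y$. So for $j\ge1$ the coefficient of $t^j$ in $1/P(S_x)$ is $O(e^{-y}(y+y^j))=O(1-e^{-y})$. Thus $|b_k|\le C|b_1|$ for $\theta>0$, where $C$ depends only on $k$ and $H$. Both sides are continuous under weak convergence of $\mu$, so the bound holds in general. Finally, $b_1=-\int_S(1-e^{-\theta|S_x|})\,dx=o(\theta)$ by dominated convergence.
\end{proof}

\begin{prop}\label{prop:P}
Suppose that, for some $\epsilon>0$, we have $\bar P(S)=\bar P(S')$ in $\cA_\epsilon$ for all $\theta$ and $t$. Then $S\cong S'$ as rooted trees.
\end{prop}

\begin{proof}
Call this relation $\sim$. In degree zero it says $P(S)=P(S')$. By Lemma~\ref{lem:coeff}(b), the trees have the same mass and the same $\gamma_1$. At $t=0$ we have $\bar P=e^{\theta|S|}(e^{-\theta\omega}G)/G$, and induction on the degree gives $G(S)=G(S')$ in $\cA_\epsilon$. We again check the conditions of Lemma~\ref{lem:match}.

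(i) Let $B$ be a branch of $S$ of the largest mass $m$. Its coefficients satisfy $v(p_0)=m$, $v(p_1)=0$ and $v(p_k)\ge0$. By Hensel's lemma, $P(B)$ has a simple root $t=\tau_0\in\bK$ with $v(\tau_0)=m$. Each $\bar P(B)^w$ is a series in $t$ whose coefficients are in $\cE$ and are supported in $[0,m]$. Solving by induction on the length of the word, we lift $\tau_0$ to a root $\tau$ of $\bar P(B)$ in the shuffle algebra over $\bK$.

For $X$ in that algebra, let $\ord X$ be the infimum of the weights of words with nonzero coefficient. Then $\ord XY=\ord X+\ord Y$, as one sees by restricting to a finite alphabet and multiplying the parts of lowest weight. Write $S'=B_0'\vee B_1'\vee\cdots\vee B_r'$, where $B_1',\ldots,B_r'$ are the branches of mass $m$. Lemma~\ref{lem:coeff}(a) shows that $P(B_0')(\tau_0)\ne0$, since the first term of this series has strictly smallest valuation. As $\ord\bar P(S')(\tau)\ge\epsilon$, some $B'=B_i'$ with $i\ge1$ has $\ord\bar P(B')(\tau)\ge\epsilon/r$.

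We claim that $D:=\bar P(B)-\bar P(B')$ vanishes in $\cA_{\epsilon/r}$. If not, take a shortest word $w$ of weight less than $\epsilon/r$ with $D^w\ne0$. Then $D^w(\tau_0)=0$. So the first nonzero coefficient $d_k$ of $D^w$ has $v(d_k)\ge m$, and is supported at the single point $m$.

If $w$ is empty, then $e^{-\theta m}d_k=b_k-b_k'$ is a polynomial in $\theta$, and it vanishes by Lemma~\ref{lem:coeff}(c). If $w$ is nonempty, note that $\hat P^u$ is supported away from $m$ for every nonempty word $u$. Near $m$ we thus have $D^w=\kappa P(B)$ for a real constant $\kappa$. If $\kappa=0$, then $d_k=0$. If $\kappa\ne0$, then $k=0$ and $d_0=\kappa e^{\theta m}$, although $D$ vanishes at $\theta=0$. These contradictions prove the claim.

Divide by $\bar P(B)$ and repeat. Note that $\epsilon$ does not decrease in a step where the heaviest branch is unique.

(ii) Let $B\sim B'$ be planted with mass $m$, and take $\epsilon\le m/2$. The profiles agree. A rooted dissection with $\omega<\epsilon$ does not cut the spine, so $G(B)=G(B[0,s))\,G(B_{x(s)})$ in $\cA_\epsilon$. We show by induction on the degree $n$ that both factors agree with those for $B'$. Put
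\[
\nu(db,da):=\int_0^z\delta_{\eta(s)}(db)\,\bigl(\gamma_n(B[0,s))-\gamma_n(B'[0,s))\bigr)(da)\,ds .
\]
By Lemma~\ref{lem:coeff}(b), the coefficient of $t$ in $\hat P(B)$ records a rooted dissection, followed by one more cut that leaves mass $b$. If $b+\omega<m/2$, this cut is at a point $x(s)$ of the spine. By induction, a difference between $B$ and $B'$ can arise only if the first $n$ cuts all lie in $B[0,s)$ or all lie in $B_{x(s)}$. In the first case $b=\eta(s)-\omega$. In the second, $b=\eta(s)$, and the difference has the opposite sign. Hence
\[
\nu(db+\omega,da)=\nu(db,da)\quad\text{on }\{\omega<\epsilon,\ b+\omega<m/2\}.
\]
Since $\nu$ vanishes for $b<0$, it vanishes on $\{\omega<\epsilon\}$. As in Proposition~\ref{prop:G}, this completes the induction and gives $G(B[I])=G(B'[I])$ in $\cA_\epsilon$ for all intervals $I\subseteq[0,z)$.

Choose $0=s_0<\cdots<s_N=z$ so that the portion along each $I=(s_j,s_{j+1})$ has mass less than $\epsilon$. By Proposition~\ref{prop:G}, $B[\{s\}]\cong B'[\{s\}]$ for $s\in I$, so the portions along $I$ are isomorphic. Let $C_j$ be the branch at $x(s_j)$ that contains the rest of the spine, so $C_0=B$. Splitting samples according to whether they meet $B_{x(s_{j+1})}$ gives
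\[
\bar P(C_j)=X_I+q^{s_{j+1}-s_j}\bar P(B[I])\,\bar Q(B_{x(s_{j+1})})\quad\text{in }\cA_\epsilon,
\]
where $X_I$ depends only on the portion along $I$. So $C_j\sim C_j'$ implies $B_{x(s_{j+1})}\sim B'_{x(s_{j+1})}$ with the same $\epsilon$. If $j+1<N$, then $C_{j+1}$ is the unique heaviest branch of $B_{x(s_{j+1})}$. Part (i) gives $C_{j+1}\sim C_{j+1}'$ with the same $\epsilon$, and division gives $B[\{s_{j+1}\}]\sim B'[\{s_{j+1}\}]$. At the last step, $B_{x(z)}=B[\{z\}]$.
\end{proof}

\section{Stems at the centroid}\label{sec:stems}

For the rest of the paper, $T$ and $T'$ satisfy the hypotheses of Theorem~\ref{thm:main} and are not single points. Primes refer to $T'$, and $\Delta X:=X-X'$.

A \emph{centroid} is a point at which every branch has mass at most $1/2$. The centroids form a point or an arc, and the interior of such an arc has no mass and no branch points. Let $c$ be the point, or the midpoint of the arc. Let $m$ be the largest mass of a branch at $c$. Call the branches of mass $m$, and their stems and crowns, \emph{heavy}. Since $m$ is the essential supremum of $\min(|T_x|,|T^x|)$, we have $m=m'$.

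A piece of mass greater than $m$ contains $c$. So Lemma~\ref{lem:obs}(a) gives, for observable $F$ and also for $F=1$,
\begin{equation}\label{eq:top}
\hat F(T,c)=\hat F(T',c')\quad\text{on }\{\omega<1-m\}.
\end{equation}
For small $\delta$, the sides with mass in $(m-\delta,m)$ lie above points on the spines of the tapering heavy crowns. If these crowns have profiles $\rho_i$, then Lemma~\ref{lem:obs}(a) and (c) show that
\begin{equation}\label{eq:profiles}
\sum_i\rho_i\quad\text{and}\quad\sum_{i\ne j}\rho_i\otimes\rho_j\quad\text{agree near $0$ for $T$ and $T'$.}
\end{equation}
Consequently both trees fall into the same one of three cases:
\begin{itemize}
\item[(I)] no heavy crown is tapering;
\item[(II)] some heavy crown is tapering, and only one is if $m=1/2$;
\item[(III)] $m=1/2$ and two heavy crowns are tapering.
\end{itemize}
We first prove two results that are used for cases (I) and (II).

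\begin{lemma}\label{lem:common}
If $(T,c)=B\vee A$ and $(T',c')=B'\vee A'$, where $B\cong B'$ and $|B|\ge m$, then $T\cong T'$.
\end{lemma}

\begin{proof}
Fix $t>0$ and work in $\cA_{1/2}$. By \eqref{eq:top},
\[
\bar P(B)\,\Delta\bar P(A)=\Delta(\bar Q-\bar U)(T,c).
\]
Only samples within one branch contribute to $Q-U$. So the coefficient of each word on the right is $O(e^{\theta m})$ as $\theta\to+\infty$. Jensen's inequality gives $P(B)\ge\exp(\theta|B|+tb_1)\ge e^{\theta m-o(\theta)}$. If $w$ is a shortest word of weight less than $1/2$ with $\Delta\bar P(A)^w\not\equiv0$, it follows that $|\Delta\bar P(A)^w|\le e^{o(\theta)}$. This function is the transform of a finite signed measure on $[0,1]$, which must therefore be concentrated at $0$. It also vanishes at $\theta=0$, a contradiction. Now apply Proposition~\ref{prop:P}.
\end{proof}

When $m<1/2$, let $B_1,\ldots,B_r$ be the heavy branches with stems of positive length, and let $\ell_1,\ldots,\ell_r$ be those lengths. Let $B_0$ be the rest of $(T,c)$, with mass $m_0=1-rm$. Write $e_k$ for the elementary symmetric functions of the $\ell_i$.

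\begin{prop}\label{prop:stems}
Suppose that $m<1/2$.
\begin{itemize}
\item[(a)] After renumbering, $r=r'$ and $\ell_i=\ell_i'$ for all $i$.
\item[(b)] If $r\ge2$, then $B_0\cong B_0'$.
\item[(c)] If the $\ell_i$ take at least three values, or two values that are both repeated, then $T\cong T'$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\sigma$ be the length of the set of points whose lighter side has mass $m$, and let $\sigma_*:=\cK\{a_1=a_3=m\}$. By Lemma~\ref{lem:obs}, the functions $\sigma$, $\sigma^2$ and $\sigma_*$ are observable. Consider a remainder of $(T,c)$, and let $I$ index the branches $B_i$, $i\ge1$, that are still intact. Then
\[
\sigma=\sum_{i\in I}\ell_i\ \text{ if its mass is at least $2m$},\qquad
\sigma_*=\sum_{i,j\in I,\ i\ne j}\ell_i\ell_j\ \text{ if its mass exceeds $2m$}.
\]
When the mass exceeds $2m$, the operator $\cC:=\cC_{\ind_{\{m\}}}$ removes one intact $B_i$, with weight $\ell_i$.

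(a) We have $e_1=\sigma(T)$. For $k\ge2$ and $km<1$ we have $\cC^{k-2}\sigma_*(T)=k!\,e_k$. If $km=1$, then $k\ge3$ and
\[
\cC^{k-2}\sigma^2(T)=(k-2)!\,\bigl(e_1e_{k-1}+k(k-2)e_k\bigr).
\]
If $km>1$, then $e_k=0$. So all the $e_k$ are determined.

(b) and (c). For a length $\ell$ of multiplicity $s_\ell$, put $\Pi_\ell:=\prod_{\ell_i=\ell}(G(B_i)+\lambda\ell)$. Put
\[
\Pi:=G(B_0)\prod_\ell\Pi_\ell,\qquad \Sigma:=\sum_{i=1}^r\frac{\ell_i^2\,\Pi}{G(B_i)+\lambda\ell_i}.
\]
We restrict throughout to $\{\omega\le\omega_0\}$, where $\omega_0=m_0$ for (b) and $\omega_0=1-2m$ for (c). By \eqref{eq:top} with $F=1$ and $F=\sigma$, the coefficients of $\lambda^0$ and $\lambda^1$ in $\Delta\Pi$ vanish. For $k\ge2$, apply $\cC^{k-2}$, dissect, and evaluate $\sigma_*$ or $\sigma^2$. This gives
\begin{align*}
[\lambda^k]\Delta\Pi&=0&&\text{on }\{\omega+km<1\},\\
k(k-1)[\lambda^k]\Delta\Pi+[\lambda^{k-2}]\Delta\Sigma&=0&&\text{on }\{\omega+km\le1\}.
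\end{align*}
Both $[\lambda^k]\Pi$ and $[\lambda^{k-1}]\Sigma$ vanish on $\{\omega+km>1\}$. Hence $\Delta\Pi$ is concentrated on the sets $\{\omega=1-jm\}$, $2\le j\le r$. On such a set, for some measures $K$ and $L$,
\begin{equation}\label{eq:KL}
\Delta\Pi=K\lambda^j,\qquad\Delta\Sigma=L\lambda^{j-1}-j(j-1)K\lambda^{j-2}.
\end{equation}

We prove by induction on the degree $n$ that $\Delta G(B_0)$ and all the $\Delta\Pi_\ell$ vanish. The case $n=0$ is (a). In degree $n$ the inductive hypothesis gives
\[
\Delta\Pi=\prod_i(1+\lambda\ell_i)\Bigl(\Delta G(B_0)+\sum_\ell\frac{\Delta\Pi_\ell}{(1+\lambda\ell)^{s_\ell}}\Bigr),
\]
and $\Delta\Pi_\ell$ has degree less than $s_\ell$ in $\lambda$. By uniqueness of partial fractions, it suffices to show that $K=0$ in degree $n$ for each $j$.

Fix $\ell$. We have $\Sigma-\ell\,\partial_\lambda\Pi=\Pi R$, where $R:=\sum_{\ell^*\ne\ell}(\ell^*-\ell)\,\partial_\lambda\Pi_{\ell^*}/\Pi_{\ell^*}$ is regular at $\lambda=-1/\ell$. Let $R_0$ be its term of degree zero. In degree $n$,
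\[
\Delta\Sigma-\ell\,\partial_\lambda\Delta\Pi-R_0\,\Delta\Pi=\Delta R\prod_i(1+\lambda\ell_i).
\]
Insert \eqref{eq:KL}, divide by $\lambda^{j-1}$ and put $u=1/\lambda$. We find that
\[
L-K\Bigl(j(j-1)u+j\ell+\sum_{\ell_i\ne\ell}\frac{\ell_i(\ell_i-\ell)}{\ell_i+u}\Bigr)
\]
vanishes to order $s_\ell$ at $u=-\ell$. With $d:=j(j-2)\ge0$, this gives
\begin{align}
L&=\bigl(e_1-(d+s_\ell)\ell\bigr)K,\label{eq:root1}\\
0&=\Bigl(j(j-1)-\sum_{\ell_i\ne\ell}\frac{\ell_i}{\ell_i-\ell}\Bigr)K\qquad\text{if }s_\ell\ge2.\label{eq:root2}
\end{align}

In (b) only $j=r$ occurs. Then $L=e_1K$, because $[\lambda^{r-1}]\Sigma=e_1[\lambda^r]\Pi$, and \eqref{eq:root1} gives $K=0$.

In (c), suppose that $K\ne0$. By \eqref{eq:root1}, $(d+s_\ell)\ell$ does not depend on $\ell$, so longer stems have strictly smaller multiplicities. Let $\ell$ be the largest repeated length. At most one stem is longer, and its term in the sum in \eqref{eq:root2} is
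\[
\frac{d+s_\ell}{s_\ell-1}\le d+2\le j(j-1).
\]
Shorter stems give negative terms. So there is exactly one longer stem and there are no shorter ones, contrary to the hypothesis.

This completes the induction. In (b), $G(B_0)$ is concentrated on $\{\omega\le\omega_0\}$. In (c) the same is true of $G(B_0)$ and of every $\Pi_\ell$, since $s_\ell\le r-2$, and setting $\lambda=0$ gives $G(T,c)=G(T',c')$. Proposition~\ref{prop:G} finishes both parts.
\end{proof}

\section{No tapering crown: Proof of Theorem~\ref{thm:main} in case (I)}

All heavy stems now have positive length. Choose $\epsilon\in(0,m)$ so that, in both trees, a side not containing the centroid has mass at most $m-\epsilon$ unless it is cut off on a heavy stem. If $m<1/2$, require also that $\epsilon<1-2m$, and that $\epsilon<m_0$ when $m_0>0$. We work in $\cA_\epsilon$. By Proposition~\ref{prop:P} and analyticity, it suffices to prove that $\Delta\bar P(T,c)=0$ for each $\theta>0$ and all small $t>0$.

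Put $J:=(m-\epsilon,m]$. Let $O_1,\ldots,O_5$ be the integrals over $\vec T$ of
\begin{gather*}
\ind\{|T_x|\le m-\epsilon\}\Theta(T_x),\qquad\ind_J(|T_x|)U(T_x),\qquad\ind_J(|T_x|)\Theta(T_x),\\
\ind_J(|T^x|)U(T_x),\qquad\ind_J(|T^x|)\Theta(T_x).
\end{gather*}
On trees of mass greater than $2m-\epsilon$, which are the only ones we use, these coincide with observables by Lemma~\ref{lem:obs}. So $\bar U$ and the $\bar O_k$ agree on $(T,c)$ and $(T',c')$, by \eqref{eq:top}.

Suppose that $m<1/2$. Let $S_i$ be the crown of $B_i$, and write $(T,c)=B_i\vee A_i$. Put $U_i:=\bar U(B_i)$, $Q_i:=\bar Q(B_i)$ and $E_i:=\bar E(S_i)$. After mass less than $\epsilon$ has been removed, the sides with mass in $J$ are exactly those above points of the heavy stems. By \eqref{eq:E} and the rule for stems,
\begin{equation}\label{eq:O}
\begin{gathered}
\bar O_1=\bar E(B_0)+\sum_iE_i,\qquad\bar O_2=\sum_i\ell_iU_i,\qquad\bar O_3=\sum_i\bigl(\ell_iQ_i+(q^{\ell_i}-1)E_i\bigr),\\
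\bar O_4=\sum_i\ell_i\bar U(A_i),\qquad\bar O_5=\sum_i\bigl(\ell_iq^{\ell_i}\bar Q(A_i)+(q^{\ell_i}-1)\bar E(A_i)\bigr).
\end{gathered}
\end{equation}
We also need the following special case. If a tree consists of $S$ and $S^*$ joined by a massless arc of length $\ell$, then the integrals of $U(T_x)$ and $\Theta(T_x)$ over both orientations of the arc are
\begin{equation}\label{eq:edge}
\ell\bigl(U(S)+U(S^*)\bigr),\qquad
\ell q^\ell\bigl(Q(S)+Q(S^*)\bigr)+(q^\ell-1)\bigl(E(S)+E(S^*)\bigr).
\end{equation}

\subsection{A single arc}
Suppose that $m=1/2$ or $r=1$. The heavy stems then form one arc, of length $\ell=\ell'$, between trees $S$ and $S^*$ with $|S|=m$. The observable $O_1$ determines $\bar E(S)+\bar E(S^*)$. So \eqref{eq:edge} determines $\bar U(S)+\bar U(S^*)$ and $\bar Q(S)+\bar Q(S^*)$. The product $\bar Q(S)\bar Q(S^*)$ is determined by
\[
\bar U(T,c)=\bar U(S)+\bar U(S^*)+q^\ell\bar Q(S)\bar Q(S^*).
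\]
If $m=1/2$, this determines $\bar P(T,c)=(1+q^{\ell/2}\bar Q(S))(1+q^{\ell/2}\bar Q(S^*))$. If $m<1/2$, it gives $\Delta\bar Q(S)\cdot(\bar Q(S')-\bar Q(S^*))=0$. The second factor is a unit for small $t$, since the two masses differ. So $\bar Q(S)$ and $\bar Q(S^*)$ are determined, and hence so is $\bar P(T,c)$.

From now on $m<1/2$ and $r\ge2$. By Proposition~\ref{prop:stems} we have $B_0\cong B_0'$, and we may assume that some length is repeated or that $r=2$. Additivity of $U-Q$ gives
\begin{equation}\label{eq:goal}
\Delta\bar P(T,c)=\sum_i(\Delta Q_i-\Delta U_i).
\end{equation}

\subsection{A repeated length}
We replace the observables by their images under $\cC_{\ind_J}^k/k!$. For $k\le r-2$ this operator removes $k$ heavy branches, weighted by the product of their stem lengths. The term for $B_i$ in $\bar O_1$, $\bar O_2$ or $\bar O_3$ is thereby multiplied by the $k$th elementary symmetric function of the other lengths. That is a polynomial of degree exactly $k$ in $\ell_i$. There is one exception: if $m_0=0$ and $k=r-2$, only two branches remain, and $O_2$ and $O_3$ are given by \eqref{eq:edge}.

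There are at most $r-1$ distinct lengths, so polynomials of degree at most $r-2$ give all functions on them. From $O_1$ we get $\sum_{\ell_i=\ell}\Delta E_i=0$ for each $\ell$. If $m_0>0$, then $O_2$ and $O_3$ give the same conclusion for $\Delta U_i$ and $\Delta Q_i$, and \eqref{eq:goal} vanishes.

If $m_0=0$, then $r\ge3$, and we get $\sum_i\ell_i^k\Delta U_i=\sum_i\ell_i^k\Delta Q_i=0$ for $1\le k\le r-2$. In the exceptional equations the terms in $\Delta E_i$ cancel, leaving
\[
\sum_ig_0(\ell_i)\Delta U_i=\sum_ig_t(\ell_i)\Delta Q_i=0,\qquad
g_t(\ell_i):=\sum_{j\ne i}\Bigl(\frac1{\ell_i}+\frac1{\ell_j}\Bigr)e^{-t\ell_j}.
\]
Here $g_0(\ell)=(r-2)/\ell+\sum_j1/\ell_j$. No derivative of $g_0(\ell)/\ell$ vanishes on $(0,\infty)$. By Rolle's theorem, a nontrivial combination of $\ell,\ldots,\ell^{r-2},g_0$ has at most $r-2$ positive zeros. So these functions span all functions on the distinct lengths. The same is true with $g_t$ for small $t$, and again \eqref{eq:goal} vanishes.

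\subsection{Two different lengths}
Suppose that $r=2$ and $\ell_1\ne\ell_2$. Then $m_0>0$. Put $u_i:=\Delta U_i$, $x_i:=\Delta Q_i$ and $y_i:=t\Delta E_i$. Write $\Delta(Q_1Q_2)=Q_2x_1+Q_1'x_2$. Then \eqref{eq:O} and \eqref{eq:goal} give six homogeneous linear equations over $\cA_\epsilon$ in these six unknowns, once the first is multiplied by $t$. As $t\to0$, the degree zero part of their matrix tends to that of the real system
\begin{gather*}
\sum y_i=0,\qquad\sum\ell_iu_i=0,\qquad\sum\ell_i(x_i-y_i)=0,\\
\sum\frac{u_i+(e^{\theta m_0}-1)x_i}{\ell_i}=0,\qquad\sum\frac{e^{\theta m_0}x_i-y_i}{\ell_i}=0,\qquad
e^{\theta(1-m)}\sum x_i=\sum(x_i-u_i),
\end{gather*}
where the fourth and fifth equations have been divided by $\ell_1\ell_2$.

The middle four equations show that $(x_i-y_i-u_i)_i$ is orthogonal to $(\ell_i)_i$ and to $(1/\ell_i)_i$, so it is zero. The first and last then give $\sum x_i=\sum u_i=0$. The second now gives $u=0$, the fourth gives $x=0$, and so $y=0$. Hence the determinant of the original system is a unit for small $t$, and \eqref{eq:goal} vanishes. This completes case (I). \qed

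\section{Tapering crowns: Proof of Theorem~\ref{thm:main} in case (II)}

Moving a cut along a tapering spine changes the mass of the piece next to the cut. We use this to tell that piece from the others, and so to obtain a root. The first lemma does so when the trees being compared agree along the arc in question.

\begin{lemma}\label{lem:slide}
Let $R$ be a rooted tree with a marked point. Let $T_i=A_i\vee(R\circ C_i)$ be finitely many trees of mass one, with $|C_i|$ independent of $i$, and let $\varepsilon_i=\pm1$. For $x$ between the root and the marked point, take $(T_i)_x$ to be the side containing $C_i$. Suppose that for all vectors $\alpha$ and $\beta$,
\begin{equation}\label{eq:slide}
\sum_i\varepsilon_i\,\phi_\alpha((T_i)_x)\,\psi_\beta(T_i^x)=0
\end{equation}
at cuts $x$ that give infinitely many values of $|(T_i)_x|$. Then
\[
\sum_i\varepsilon_i\,G(R\circ C_i)\otimes G(A_i)=0 .
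\]
\end{lemma}

\begin{proof}
We show by induction on $n+k$ that $D_l:=\sum_i\varepsilon_i\,\gamma_n(C_i)\otimes\Xi_{k,l}(A_i)$ vanishes for all $l$. The conclusion then follows from Lemma~\ref{lem:graft}.

By that lemma and the inductive hypothesis, $D_l$ is unchanged if $C_i$ and $A_i$ are replaced by $(T_i)_x$ and $T_i^x$. Take $\alpha\in\bR^{n+1}$ and $\beta\in\bR^{k+1}$ with all the differences $\alpha_j-\beta_l$ distinct, and put $N=|(T_i)_x|$. The two pieces next to $x$ have masses $N-\sum_{j\le n}a_j$ and $1-N-\sum_{j\ne l}b_j$, where $a$ and $b$ are the coordinates of $D_l$. So the left side of \eqref{eq:slide} has the form $\sum_{j,l}p_{j,l}(N)e^{(\alpha_j-\beta_l)N}$, with polynomials $p_{j,l}$ of degree at most two. It has infinitely many zeros in $[0,1]$, so every $p_{j,l}$ vanishes. The coefficient of $N^2$ in $p_{n+1,l}$ is
\[
-e^{\beta_l}\int\prod_{j\le n}a_je^{(\alpha_j-\alpha_{n+1})a_j}\prod_{j\ne l}b_je^{(\beta_j-\beta_l)b_j}\,dD_l .
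\]
Uniqueness of Laplace transforms gives $D_l=0$.
\end{proof}

Say that two tapering trees have the same \emph{type} if, for some $s>0$, their portions along $[0,s)$ are isomorphic by a map that respects the spines. We need to separate the contributions of different types.

Let $S_i$ be finitely many tapering trees with profiles $\rho_i$. Put $\rho:=\sum_i\rho_i$ and $f_i:=d\rho_i/d\rho$. Given bounded measurable functions $F_i$ of rooted trees, let $\cV$ be the space of real vectors $(v_i)$ such that
\begin{equation}\label{eq:V}
\sum_iv_if_i(\eta)\,\hat F_i(S_i(\eta))=0\quad\text{for $\rho$-almost every sufficiently small $\eta$.}
\end{equation}
Terms with coefficient zero are omitted. As $\cV$ has finite dimension, one set of values of $\eta$ serves for all its elements.

\begin{lemma}\label{lem:types}
\leavevmode
\begin{itemize}
\item[(a)] Suppose that $\sum_iv_i\hat F_i(R_i)=0$, where the $R_i$ have a common mass $M$ and each $R_i$ is $S_i$ or one of its stumps. Then $(v_iG(R_i)^w)_i\in\cV$ for every word $w$ of weight less than $M$.
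\item[(b)] If $v\in\cV$ and $\tau$ is the set of indices of one type, then $v\ind_\tau\in\cV$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose $\kappa>0$ so that the dissections counted by $w$ have all pieces, including the remainder, of mass greater than $2\kappa$. Choose an initial portion of each $R_i$ of mass less than $\kappa$, and let $\delta>0$ be the smallest of these masses. The cuts counted by $w$ avoid these portions. If one more cut leaves mass $\eta<\delta$, it must be on the spine within the initial portion, and it leaves exactly $S_i(\eta)$. Restricting the hypothesis to dissections that begin in this way gives $\sum_iv_iG(R_i)^w\rho_i(d\eta)\hat F_i(S_i(\eta))=0$ on $(0,\delta)$.

(b) By (a), $\cV$ is stable under coordinatewise multiplication by $(f_i(\eta)G(S_i(\eta))^w)_i$, for almost every small $\eta$ and every $w$ of weight less than $\eta$. It is therefore stable under the unital algebra that these vectors generate, and it suffices to show that they separate indices of different types.

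A stump of a tapering tree is tapering, and almost every rooted dissection of a tapering tree leaves positive mass. So the words of weight less than $\eta$ determine $G(S_i(\eta))$. If $i$ and $j$ are not separated, then Proposition~\ref{prop:G} gives $S_i(\eta)\cong S_j(\eta)$ for some $\eta$. The spine of a stump begins along the spine of the original tree, so $S_i$ and $S_j$ have the same type.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in case (II)]
Let $S_i$ run over the tapering heavy crowns of both trees. Let $T_i\in\{T,T'\}$ be the tree containing $S_i$, and put $\varepsilon_i=1$ for $T$ and $\varepsilon_i=-1$ for $T'$. Seen from the root of $S_i$, the rest of $T_i$ is a massless arc of length $h_i\ge0$ followed by a tree $A_i$ that is \emph{not planted}. If $m<1/2$, the arc is the heavy stem and $A_i$ is rooted at the centroid. If $m=1/2$, the arc is the set of centroids, and $A_i$ is not planted because only one heavy crown is tapering.

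Fix $\alpha$ and $\beta$. The criterion preceding Lemma~\ref{lem:graft}, together with the exponential form of the test functions, gives a finite expansion $\psi_\beta(A\vee R)=\sum_pX_p(A)Y_p(R)$. Let $R_i(\eta)$ be $S_i(\eta)$ with a stem of length $h_i$. Since the $A_i$ are not planted, there is an $\epsilon>0$ such that every dissection of $A_i\vee R_i(\eta)$ that removes mass less than $\epsilon$ is rooted.

Now cut off a side of mass $m-\eta$ with weight $\phi_\alpha$, dissect the rest, and evaluate $\psi_\beta$. By Lemma~\ref{lem:obs}, for $\rho$-almost every small $\eta$,
\begin{equation}\label{eq:mixed}
\sum_{i,p}v_i\,\hat X_p(A_i)\,\hat Y_p(R_i(\eta))=0\ \text{ in }\cA_\epsilon,\qquad
v_i:=\varepsilon_if_i(\eta)\,\phi_\alpha((S_i)_{x_i}),
\end{equation}
where $x_i$ is a point of the spine with $|(S_i)_{x_i}|=m-\eta$.

Choose a real basis $Z_1,\ldots,Z_d$ of the span of the $\hat X_p(A_i)$ in $\cA_\epsilon$. For some $\eta_0>0$, it remains linearly independent when restricted to sequences with all coordinates above $\eta_0$ and $\omega<\epsilon-\eta_0$. Take $\eta<\eta_0$ and rewrite \eqref{eq:mixed} as $\sum_jZ_jV_j=0$, where the $V_j$ are concentrated on $\{\omega\le\eta\}$.

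Suppose that $n$ is the least degree in which some $V_j$ is nonzero. Restrict to sequences whose first $n$ coordinates are at most $\eta$ and whose other coordinates exceed $\eta_0$. There $Z_jV_j$ is just the product measure $(V_j)_n\otimes Z_j$, which contradicts the independence of the $Z_j$. So all the $V_j$ vanish.

We may therefore replace each $\hat X_p(A_i)$ in \eqref{eq:mixed} by its term $X_p(A_i)$ of degree zero. On $\{\omega<\eta\}$ the stem of $R_i(\eta)$ is not cut, and we obtain
\[
\sum_iv_i\hat F_i(S_i(\eta))=0,
\]
where $F_i(S)$ is the value of $\psi_\beta$ when $S$ is joined to $A_i$ by an arc of length $h_i$. Fix a type $\tau$. Lemma~\ref{lem:types}(a) with the empty word gives $v\in\cV$, and (b) gives $v\ind_\tau\in\cV$. The densities $f_i$, $i\in\tau$, agree near $0$. So the term of degree zero in \eqref{eq:V} gives
\[
\sum_{i\in\tau}\varepsilon_i\,\phi_\alpha((T_i)_{x_i})\,\psi_\beta(T_i^{x_i})=0
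\]
for infinitely many $\eta$ tending to $0$. Apply Lemma~\ref{lem:slide}, with $R$ a common initial portion of the $S_i$, $i\in\tau$. Writing $A_i^+$ for $A_i$ with a stem of length $h_i$, we get
\begin{equation}\label{eq:tensor}
\sum_{i\in\tau}\varepsilon_i\,G(S_i)\otimes G(A_i^+)=0 .
\end{equation}
In particular, $\tau$ has equally many members from each tree. If $m=1/2$ it has one from each, and Proposition~\ref{prop:G} finishes the proof.

Let $m<1/2$. If the $h_i$, $i\in\tau$, are equal, we may include the stem in $R$. Multiplying the two factors in the conclusion of Lemma~\ref{lem:slide} then gives $G(T,c)=G(T',c')$, and we are done.

Suppose that they are not all equal, so that $r\ge1$. If $r\ge2$ and some heavy stem has length zero, then $m_0\ge m$, and Proposition~\ref{prop:stems}(b) and Lemma~\ref{lem:common} apply. Otherwise, by Proposition~\ref{prop:stems}(a) and (c), we may assume that each tree has exactly one heavy stem of length $\ell_1>0$, and that all the other heavy stems have a common length $\ell_*\ne\ell_1$. The measure $\gamma_1(A_i^+)$ gives mass $h_i$ to the point $1-m$. So \eqref{eq:tensor} yields
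\[
\sum_{i\in\tau}\varepsilon_i(h_i-\ell_*)\,G(S_i)=0 .
\]
Only the crowns of $B_1$ and $B_1'$ can contribute, and at least one does. Hence both do, and $B_1\cong B_1'$ by Proposition~\ref{prop:G}. Lemma~\ref{lem:common} completes the proof.
\end{proof}

\section{Two tapering halves: Proof of Theorem~\ref{thm:main} in case (III)}

Now $T$ consists of tapering trees $S_1$ and $S_2$ of mass $1/2$, joined by an arc that may have length zero. The length is determined by $\Psi_1(T)$. The argument of the last section fails, because a piece of very small mass can contain the centroid. We use instead dissections in which no piece is small.

Fix $n$. Consider families $D=(D_1,\ldots,D_{n+1})$, where $D_l$ is a signed Radon measure in the coordinates $(a_k)_{k\ne l}\in(0,\infty)^n$, and set $a_l:=\frac12-\sum_{k\ne l}a_k$. Call $D$ \emph{interior} if, for each $l$, the support of $D_l$ in $(0,\infty)^n$ is contained in $\{a_l>0\}$. For $g\in C_c^\infty((0,\infty)^{n+1})$ put
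\[
J_g(D;\eta):=\sum_l\int g(a_1,\ldots,a_l-\eta,\ldots,a_{n+1})\,dD_l .
\]
This is smooth in $\eta$. Write $J_g(D)$ for its Taylor series at $0$. The next proof adapts the elimination used for the Darmois--Skitovich theorem (see \cite{KLR}).

\begin{lemma}\label{lem:elim}
Let $D^1,\ldots,D^p$ be interior, and let $u_1,\ldots,u_p\in\bR[[\eta]]$ be linearly independent over $\bR$. If $\sum_iu_iJ_g(D^i)=0$ for every $g$, then all the $D^i$ vanish.
\end{lemma}

\begin{proof}
Regard the measures as distributions on $(0,\infty)^{n+1}$ carried by the hyperplane $\sum_ka_k=1/2$. The hypothesis says that $\sum_le^{\eta\partial_l}Z_l=0$, where $Z_l=\sum_iu_iD_l^i$. Each $Z_l$ is a finite sum of formal Laurent series in $\eta$ times distributions.

Fix $l$ and take $k\ne l$. Let $L(\partial_\eta)$ be a monic differential operator with Laurent series coefficients that annihilates the series occurring in $Z_k$; a Wronskian provides one. Applying $e^{\eta\partial_k}Le^{-\eta\partial_k}$ removes the $k$th term. It replaces each other $Z_j$ by $L(\partial_\eta+\partial_j-\partial_k)Z_j$, which is again a finite sum of the same kind. After doing this for every $k\ne l$, we find that a product of operators $L(\partial_\eta+\partial_l-\partial_k)$ annihilates $Z_l$.

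In the coordinates $(a_k)_{k\ne l}$ on the hyperplane, $\partial_k-\partial_l$ is $\partial/\partial a_k$. Since the families are interior, the equation extends from $\{a_l>0\}$ to all of $(0,\infty)^n$. It remains to see that each operator is injective on sums $\sum_iz_iX_i$, where the $z_i$ are linearly independent Laurent series and the $X_i$ are distributions on $(0,\infty)^n$ with bounded support. If it annihilates such a sum, apply linear functionals dual to the $z_i$. This gives a monic system of ordinary differential equations in $a_k$, with constant coefficients, for the vector $(X_i)$. A solution that vanishes for large $a_k$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} in case (III)]
By \eqref{eq:profiles}, both $\rho_1+\rho_2$ and $(\rho_1-\rho_2)^{\otimes2}$ are determined near $0$. So we may assume that $\rho_i=\rho_i'$ near $0$. Put
\[
y:=\frac{d(\rho_1-\rho_2)}{d(\rho_1+\rho_2)},\qquad
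D_l^\pm:=\Delta\Xi_{n,l}(S_1)\pm\Delta\Xi_{n,l}(S_2).
\]
We prove by induction on $n$ that $D^+=0$, and also that $D^-=0$ unless $\rho_1=\rho_2$ near $0$. This is trivial for $n=0$.

First we check that the families in question are interior. Let $S$ be one of the four crowns and let $\kappa>0$. Choose an initial portion of $S$ of mass $\delta\in(0,\kappa)$. Consider an $n$-dissection whose root piece has mass less than $\delta$ and whose other pieces have mass greater than $\kappa$. Exactly one cut lies in the initial portion. It is on the spine, and the root piece is the corresponding stump. Erasing this cut merges the stump with its neighbor and gives an $(n-1)$-dissection. Conversely, the stump may be numbered before its neighbor, or last if its neighbor comes just before it. So on this region $\Xi_{n,l}(S)$ is a linear function of the $\Xi_{n-1,j}(S)$, and the function depends only on the profile near $0$. By the inductive hypothesis, the differences vanish there.

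Next, cut off a side of mass $\frac12-\eta$ and dissect one of the two sides. Suppose that $\eta$ is smaller than every coordinate on the support of $g$. Then the stump of mass $\eta$ contains no cuts, and its only effect is to change the mass of the piece next to it. Lemma~\ref{lem:obs}(a) therefore gives, for $(\rho_1+\rho_2)$-almost every small $\eta$ and all such $g$,
\begin{equation}\label{eq:pm}
J_g(D^+;\eta)+y(\eta)J_g(D^-;\eta)=0,\qquad
J_g(D^+;-\eta)-y(\eta)J_g(D^-;-\eta)=0 .
\end{equation}

If $\rho_1=\rho_2$ near $0$, or if $D^-=0$, then $J_g(D^+;\cdot)$ has zeros accumulating at $0$. Its Taylor series vanishes, and Lemma~\ref{lem:elim} gives $D^+=0$.

Suppose instead that neither holds. Choose $\eta_k\downarrow0$ satisfying \eqref{eq:pm} with $y(\eta_k)\ne0$. By Lemma~\ref{lem:elim}, some $J_g(D^-)$ is nonzero. As $|y|\le1$, the first equation shows that $y$ has an asymptotic expansion $u\in\bR[[\eta]]$ along $(\eta_k)$. Then $J_g(D^+)+uJ_g(D^-)=0$ for all $g$, so $u$ is constant by Lemma~\ref{lem:elim}. The same lemma, applied to both equations in \eqref{eq:pm}, gives $D^+\pm uD^-=0$, and so $D^+=0$. But now $J_g(D^-;\eta_k)=0$ for every $g$ and all large $k$, a contradiction. This completes the induction.

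If $\rho_1$ and $\rho_2$ do not agree near $0$, we have shown that $G(S_i)=G(S_i')$ for $i=1,2$, and Proposition~\ref{prop:G} applies. Otherwise we have
\[
G(S_1)+G(S_2)=G(S_1')+G(S_2').
\]
By Lemma~\ref{lem:types} with $F_i=1$, this identity holds separately for each type. If more than one type occurs, the four crowns split into two pairs with equal $G$, and again we are done.

Finally, suppose that all four have the same type. Lemma~\ref{lem:obs}(d) then gives \eqref{eq:slide} directly, for almost every $x$ in their common initial portion. Apply Lemma~\ref{lem:slide}, with $R$ that portion together with half of the central arc, and multiply the two factors. We obtain $2G(T,c)=2G(T',c')$. Proposition~\ref{prop:G} completes case (III), and with it the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Open problems}

We used boundedness to make the integrals in Section~\ref{sec:obs} finite and to expand $P$ in powers of $t$.

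\begin{question}
Does Theorem~\ref{thm:main} hold for unbounded measured real trees?
\end{question}

Our proof involves dissections with arbitrarily many cuts, and hence marginals of arbitrarily high dimension.

\begin{question}
Is there a $d$ such that the $d$-dimensional marginals of $\cW_T$ determine every compact measured real tree? For finite trees sampled uniformly from their leaves, $d=3$ suffices and $d=1$ does not \cite{Lin}. Does $d=2$ suffice for those trees?
\end{question}

\begin{thebibliography}{99}

\bibitem{AP} D.~Aldous and J.~Pitman, \emph{The standard additive coalescent}, Ann. Probab. \textbf{26} (1998), 1703--1726.

\bibitem{Bur} F.~Burghart, \emph{Polynomial invariants for rooted trees related to their random destruction}, arXiv:2302.08394.

\bibitem{CG} S.~Chaudhary and G.~Gordon, \emph{Tutte polynomials for trees}, J. Graph Theory \textbf{15} (1991), 317--331.

\bibitem{CK} A.~Connes and D.~Kreimer, \emph{Insertion and elimination: the doubly infinite Lie algebra of Feynman graphs}, Ann. Henri Poincar\'e \textbf{3} (2002), 411--433.

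\bibitem{Evans} S.~N. Evans, \emph{Probability and real trees}, Lecture Notes in Math., vol.~1920, Springer, 2008.

\bibitem{EL} S.~N. Evans and D.~Lanoue, \emph{Recovering a tree from the lengths of subtrees spanned by a randomly chosen sequence of leaves}, arXiv:1506.01091.

\bibitem{GPW09} A.~Greven, P.~Pfaffelhuber and A.~Winter, \emph{Convergence in distribution of random metric measure spaces ($\Lambda$-coalescent measure trees)}, Probab. Theory Related Fields \textbf{145} (2009), 285--322.

\bibitem{GPW13} A.~Greven, P.~Pfaffelhuber and A.~Winter, \emph{Tree-valued resampling dynamics: martingale problems and applications}, Probab. Theory Related Fields \textbf{155} (2013), 789--838.

\bibitem{Hor} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem{KLR} A.~M. Kagan, Yu.~V. Linnik and C.~R. Rao, \emph{Characterization problems in mathematical statistics}, Wiley, 1973.

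\bibitem{Lin} F.~Lin, \emph{Reconstructing trees from three-dimensional marginals of random subtree lengths}, arXiv:2612.02091. The examples cited are in the version entitled \emph{What random subtree lengths reveal about trees}.

\bibitem{Liu} P.~Liu, \emph{A tree distinguishing polynomial}, arXiv:1904.03332.

\bibitem{Reu} C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\end{thebibliography}

\end{document}
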